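\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathsf H}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

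\begin{document}

\title{Torsion in the Milnor fibre homology of the braid arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the Milnor fibre of the braid arrangement in $\C^n$. Cohen and Suciu conjectured in 1995 that the integral homology of $F_n$ is torsion free for all $n$. We disprove this conjecture. The group $H_{n-4}(F_n;\Z)$ has $2$-torsion for $n=27$, and for every $n>211$ such that $\binom n2$ is odd and is not a product of two primes. The torsion classes are detected in quotients of $F_n$ by means of bar complexes, and are lifted using the geometry of the moduli space of stable rational curves. No machine computation is involved.
\end{abstract}
\maketitle

Let $M_n\subset\C^n$ be the complement of the reflecting hyperplanes of the symmetric group $\Sym_n$, and let
\[
F_n=\Big\{x\in\C^n\ \Big|\ \prod_{i<j}(x_i-x_j)=1\Big\}
\]
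be the Milnor fibre. The non-reduced Milnor fibre studied by Lehrer and Zhang \cite{LZ22} consists of two copies of $F_n$. The chain complexes of \cite{Zha22,LZ22} compute $H_*(F_n;\Z)$ in principle, but they grow very quickly, and even with complex coefficients the tables in \cite{LZ22} end at $n=8$. On the basis of computations for small $n$, Cohen and Suciu \cite[\S7.2]{CS98} conjectured that $H_*(F_n;\Z)$, like $H_*(M_n;\Z)$, is always torsion free. Our purpose is to show that it is not.

\begin{mainthm}
Suppose that $\binom n2$ is odd and is divisible by a prime power $d$ with $9\le d\le n/3$. Then $H_{n-4}(F_n;\Z)$ contains a subgroup isomorphic to $(\Z/2)^{(d-3)\varphi(d)}$, where $\varphi$ is Euler's function.
\end{mainthm}

The theorem applies to $n=27,34,39,46,\dots$, and to almost all $n\equiv2,3\pmod4$ (see Corollary \ref{cor:most} below).

Torsion in Milnor fibre homology was previously found for certain multiarrangements by Cohen, Denham and Suciu \cite{CDS03}, for specially constructed arrangements by Denham and Suciu \cite{DS14}, and for the icosidodecahedral arrangement by Yoshinaga \cite{Yos20}. It is excluded under a non-resonance hypothesis in \cite{Xie26}. For the braid arrangement, Miller and Tosteson \cite{MT21} determined $H_i(F_n;\Z)$ when $n$ is large compared with $i$. Callegaro \cite{Cal06} determined the integral homology of the quotient $F_n/\Alt_n$, which has a great deal of torsion.

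Torsion in a quotient does not in general come from torsion upstairs, and this is the difficulty to be overcome. We work with a rank one local system of order $d$ on configurations of $3d$ points. In \S\ref{sec:prelim} we study a class $z$ in the twisted homology of the braid group, whose square has order $2$, and show that $z^2$ acts injectively on certain classes with three marked points. In \S\ref{sec:comp} we prove that a natural map $\kappa$ from twisted to untwisted homology is rationally injective in the relevant degree. In \S\ref{sec:lift} we lift the products $z^2c$, for suitable $c$, to classes of ordered configurations which lie in the kernel of $\kappa$. These classes are therefore torsion. In \S\ref{sec:main} we check that they are non-zero and propagate them to larger $n$.

\section{Notation and background}\label{sec:prelim}

\subsection{The local system}
Throughout, $d\ge9$ is an odd prime power, $q\in\C$ is a primitive $d$-th root of unity, and $R$ is the localisation of $\Z[q]$ at a prime above $2$. Thus $R$ is a discrete valuation ring with residue field $\F=R/2R$, and $1-q^a$ is a unit unless $d\mid a$.

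Let $L$ be the rank one local system of $R$-modules on $M_n/\Sym_n$ on which the standard generators of the braid group $\Br_n$ act by $-q$. We use the same letter for its pullbacks, and write $L_\F$, $L_\C$ after extending scalars. The full twist $T_S$ on a set $S$ of points acts by $q^{|S|(|S|-1)}$, which is $1$ exactly when $|S|\equiv0,1\pmod d$.

For a finite set $I$ let $\cM_I$ be the moduli space of distinct points of $\PP^1$ labelled by $I$, and put $U_n=\cM_{\{1,\dots,n,\infty\}}$. By placing two of the points at $0$ and $1$ we obtain $M_n\simeq U_n\times S^1$, compatibly with permutations of the other points. If $n\equiv0,1\pmod d$ then $L$ descends to $U_n$. Modulo translations, $F_n$ is a cyclic cover of $U_n$ of degree $\binom n2$. Hence, if $\binom n2$ is odd,
\begin{equation}\label{eq:summand}
\textstyle\bigoplus_qH_i(U_n;L)\ \text{ is a direct summand of }\ H_i(F_n;R),
\end{equation}
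the sum being over the $\varphi(d)$ choices of $q$.

We shall meet many maps $\pi$ which are iterated fibrations, with punctured lines or circles as fibres, such that the cohomology of the fibre of $\pi$ has a basis consisting of products $\omega_J$ of global classes of degree one. For coefficients pulled back from the base, the Leray--Hirsch theorem gives an isomorphism
\begin{equation}\label{eq:LH}
H_*(\text{total space})\cong\textstyle\bigoplus_JH_{*-|J|}(\text{base}),\qquad u\mapsto(\pi_*(u\cap\omega_J))_J.
\end{equation}

For a space $Y$ of configurations of $md$ or $md+1$ points we write
\[
\sH_j(Y)=H_{m(d-2)+j}(Y;L),\qquad \sH^j(Y)=H^{m(d-2)+j}(Y;L^{-1}).
\]
In a quotient $M_n/\Sym_N$ or $U_n/\Sym_N$, the $n-N$ points which are not permuted are called \emph{marked}.

\subsection{The classes $y$, $z$ and $\eta$}
Let $\Gamma$ be the algebra of $q$-divided powers over $R$. It has a basis $e_0,e_1,\dots$, with $\deg e_i=i$ and $e_ie_j=\binom{i+j}i_qe_{i+j}$. By a theorem of Markaryan (\cite{Mar96}, \cite[\S2]{Cal06}; see also \cite{ETW17}),
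\[
H_{n-s}(\Br_n;L)\cong\Ext^{s,n}_\Gamma(R,R),
\]
and juxtaposition of configurations corresponds to the Yoneda product.

The algebra $\Gamma$ is the tensor product of $R[e_1]/(e_1^d)$ with the ordinary divided power algebra on $e_d$. The first factor contributes $\Lambda[x]\ot R[y]$ to $\Ext_\Gamma(R,R)$, where $x\in H_0(\Br_1;L)$ and $y\in\sH_0(\Br_d)$. The second factor contributes the class $z\in\sH_1(\Br_d)$ dual to $e_d$, and it contributes to $\sH_j(\Br_{ad})$ only for $j\ge a$. It follows that for $n=md$ or $md+1$ we have $\sH_j(\Br_n)=0$ when $j<0$, and that $\sH_0(\Br_n)$ is free on $y^m$ or $y^mx$ respectively. Moreover $\sH_1(\Br_{md})$ is free on $y^{m-1}z$.

Let $\eta\in\sH^0(\Br_n)$ be dual to the generator of $\sH_0(\Br_n)$. Its restriction to $\Br_{ad}\times\Br_{n-ad}$ is $\pm\eta\times\eta$. Cap product with $\eta$ defines maps
\[
\kappa:\sH_j(Y)\longrightarrow H_j(Y;R),
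\]
which commute with transfers and, up to sign, with juxtaposition.

\begin{lemma}\label{lem:kz}
The class $\kappa(z)$ generates $H_1(\Br_d;R)$.
\end{lemma}
\begin{proof}
Let $\omega$ generate $H^1(\Br_d;\Z)$. Up to sign, cap product with $\omega$ is the Bockstein map of the deformation $q\mapsto q(1+\epsilon)$, where $\epsilon^2=0$. The deformed coboundary of $z$ takes on the cycle $[e_1|e_{d-1}]$ the value $\pm\binom d1_{q(1+\epsilon)}=\pm\epsilon d/(q-1)$. So $z\cap\omega$ is a unit multiple of $y$, and $\langle\omega,\kappa z\rangle$ is a unit.
\end{proof}

\subsection{Configurations in a punctured plane}
Let $Z_{k,N}$ be the space of $N$ unordered points in the plane with $k$ punctures, that is, the fibre of $M_{k+N}/\Sym_N\to M_k$. We place the punctures on distinct vertical lines and use the Fox--Neuwirth cells, as in Hoang \cite{Hoa23}. The cohomology of $Z_{k,N}$ is then computed by an iterated bar complex of $\Gamma$, with one bimodule $\mathfrak M$ for each puncture. Here $\mathfrak M$ has as basis the columns $v^awv^b$, where $w$ denotes the puncture, and $e_i=v^i$ acts on both sides by the $q$-shuffle product. (Depending on conventions the parameter is $q$ or $q^{-1}$, which makes no difference below.)

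As a right module $\mathfrak M$ is free on the elements $m_j=v^jw$, and a direct calculation gives
\[
e_1m_j=[j+1]_q(1-q^{j+2})m_{j+1}+q^{j+1}m_je_1.
\]
The action of $e_i$ is obtained from this by writing $e_i=e_1^i/[i]_q!$ for generic $q$. After a rescaling of bases we therefore have, over $R$, $\F$ or $\C$,
\[
H^{N-s}(Z_{k,N};L^{-1})\cong\Tor^\Gamma_{s,N}(R,W^{\ot k}),
\]
where $W$ has basis $m_0,m_1,\dots$, with $\deg m_j=j$, and
\begin{equation}\label{eq:W}
e_im_j=\binom{i+j}i_q\ \prod_{s=j}^{i+j-1}(1-q^{s+2})\,m_{i+j},\qquad
e_i(u\ot u')=\sum_{a+b=i}q^{b\deg u}e_au\ot e_bu'.
\end{equation}
Juxtaposition is dual to deconcatenation of cells.

\begin{lemma}\label{lem:punct}
\begin{enumerate}
\item Juxtaposition with $z^2$ is injective on $H_{d-3}(Z_{3,d-3};L_\F)$.
\item There is a class $\psi\in H_{d-2}(Z_{2,d-2};L)$ such that juxtaposition with $\psi$ is injective on $H_*(Z_{k,N};L_\F)$ for all $k,N$.
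\item The dimension of $H^{3(d-2)+j}(Z_{1,3d-1};L_\C^{-1})$ is $0$ for $j<0$, and is $1,2,2$ for $j=0,1,2$.
\item $H^*(Z_{1,d-1};L_\C^{-1}\ot\mathrm{sgn})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t_a=e_1^am_0$. By \eqref{eq:W} we have $t_{d-1}=0$, and $t_0,\dots,t_{d-2}$ form a basis of a submodule $W'\subset W$ which contains everything of degree at most $d-2$.

(1) Let $u\in W^{\ot3}$ have degree $d-3$, so that $u\in W'^{\ot3}$. Modulo the image of $e_1$, the module $W'^{\ot3}$ is spanned by the elements $t_a\ot t_b\ot t_0$, which have degree at most $2d-4$. Hence $e_du=e_1u'$ for some $u'\in W'^{\ot3}$. We have $e_du'=0$, because its degree $3d-4$ exceeds $3(d-2)$. Since $e_d^2=2e_{2d}$ and $e_1e_d=e_de_1$, the chain
\[
[e_d|e_d]u+[e_d|e_1]u'+[e_1|e_d]u'
\]
is a cycle modulo $2$. Its value on $z^2c$ is $\langle u,c\rangle$. As $u$ is arbitrary, $z^2c=0$ implies $c=0$.

(2) In degree $d-2$ of $W^{\ot2}$ define a vector and a functional by
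\[
u_0=\sum_{a=0}^{d-2}(-1)^aq^{-a(a+1)/2}t_a\ot t_{d-2-a},\qquad\psi(t_a\ot t_{d-2-a})=(-1)^aq^{a(a-1)/2}.
\]
Then $e_1u_0=0$ and $\psi\circ e_1=0$, and $e_iu_0=0$ for $i\ge d$ by degree. So $\psi$ is a homology class, and $u\mapsto u\ot u_0$ is $\Gamma$-linear. Juxtaposition with $\psi$ is dual to the map induced by $1\ot\psi:W^{\ot(k+2)}\to W^{\ot k}$. This map is split surjective, since $\psi(u_0)=\sum_{a=0}^{d-2}q^{-a}=-q$.

(3) Over $\C$ we have $\Gamma=\C[e_1]/(e_1^d)\ot\C[e_d]$, and $e_d$ annihilates $W$. Over the first factor, $W$ is a sum of cyclic modules of length $d-1$ generated in degrees $ad$, and of length $1$ in degrees $ad+d-1$, for $a\ge0$. Their periodic resolutions show that $\Tor_{s,md-1}$ over this factor has dimension $1$ for $0\le s\le2m-1$, and is zero otherwise. Now apply the K\"unneth formula, using $m=3$ and $m=2$.

(4) Twisting by the sign changes the coefficient of $m_{j+1}$ in $e_1m_j$ to $[j+1]_{-q}(1-q^2(-q)^j)$. This is non-zero for $j\le d-2$, so the module is free on $m_0$ in degrees up to $d-1$.
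\end{proof}

\subsection{The boundary of the moduli space}\label{sec:bdry}
Let $|I|=md+1$. Then $L$ descends along $M_{md+1}\to\cM_I$, together with its $\Sym_I$-equivariant structure. A boundary divisor of the Deligne--Mumford compactification $\overline{\cM}_I$ corresponds to a splitting of $I$ into two parts. The monodromy around it is trivial exactly when one part $S$ has size divisible by $d$, and we then call the divisor \emph{resonant}. Let $X_I$ be the complement in $\overline{\cM}_I$ of the non-resonant divisors, and let $D_S\subset X_I$ be the resonant ones. Their intersections, and $X_I$ itself, are called \emph{strata}.

The divisor $D_S$ is the product of $X_{S\cup*}$ with the universal curve over $X_{I\setminus S}$. By a \emph{fibre of $D_S$} we mean a fibre of $D_S\to X_{S\cup*}\times X_{I\setminus S}$. Along a fibre, the points of $S$ form a rigid cluster which slides on the curve carrying the other points. If $I=A\sqcup\{j\}\sqcup B$, where $|A|$ and $|B|$ are positive multiples of $d$, we call
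\[
D_A\cap D_B\cong X_{A\cup j}\times X_{B\cup j}
\]
a \emph{junction}. It is a section of both $D_A$ and $D_B$.

The real oriented blow-up of $\overline{\cM}_I$ along its boundary is a compact manifold with corners whose interior is $\cM_I$. Each face is homotopy equivalent to the product of a torus and an open boundary stratum. Let $\partial_S$ be the face corresponding to $D_S$, and put $\partial_{A,B}=\partial_A\cap\partial_B$. For a junction with $j=\infty$, the inclusion of $\partial_{A,B}$ is homotopic to juxtaposition $M_{|A|}\times M_{|B|}\to U_{md}$.

On a component $v$ of a stable curve in $X_I$, let $I_v$ be the set of special points behind which the number of labels is $1$ modulo $d$. Then $|I_v|=m_vd+1$ and $\sum m_v=m$. Forgetting the other special points maps each resonant face to $\prod_{m_v>0}\cM_{I_v}$. This map is of the type \eqref{eq:LH}, and by comparing monodromies we see that $L$ is isomorphic to the pullback of $L\boxtimes\dots\boxtimes L$.

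\begin{lemma}\label{lem:bdry}
\begin{enumerate}
\item For $j<0$, the group $\sH_j$ vanishes on $\cM_I$, on its faces, and on $M_{md}$ and $M_{md+1}$.
\item If $m\ge2$, then $\sH_0(\cM_I)$ is generated by the images of the groups $\sH_0(\partial_{A,B})$ of the junctions.
\item The class $\eta$ descends to an invariant class on $\cM_I$. On each resonant face the above isomorphism of local systems can be normalised, in a unique way, so that $\eta$ is the pullback of $\eta\times\dots\times\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\cM_I$ is affine of dimension $md-2$, the homology of the boundary maps onto $H_i(\cM_I;L)$ for $i<md-2$. A face lying over a non-resonant divisor is acyclic. On the other faces $\sH_j=0$ for $j<0$, by \eqref{eq:LH} and induction on $m$. The Mayer--Vietoris spectral sequence and \eqref{eq:LH} now give (1). They also give (2), since $\sH_0(\partial_{A,B})\cong\sH_0(\partial_A)$.

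By (1) and \eqref{eq:LH}, $\eta$ descends to $\cM_I$. For a junction the last assertion is the multiplicativity of $\eta$. It follows for $\partial_A$ because $\sH^0(\partial_A)\cong\sH^0(\partial_{A,B})$, and for smaller faces by induction.
\end{proof}

We always use this normalisation. An inclusion of faces or strata then induces the evident map on the factors $\cM_{I_v}$ and their coefficients, with a relabelling of points but no additional scalar.

\section{A comparison of twisted and untwisted homology}\label{sec:comp}

\subsection{The comparison theorem}
The result to be proved in this section is as follows.

\begin{theorem}\label{thm:comp}
The kernel of $\kappa:\sH_2(U_{3d})\to H_2(U_{3d};R)$ is a torsion module.
\end{theorem}

We shall bound the dimension of the source by means of the resonant divisors, and then observe that $\kappa$ is rationally onto. In this section all coefficients are extended to $\C$. Let $\Omega$ be a set of $\nu=3d+1$ labels, and put $\cM=\cM_\Omega=U_{3d}$ and $X=X_\Omega$. We write $[\lambda]$ for the irreducible representation of a symmetric group attached to a partition $\lambda$, and $\lambda'$ for the conjugate partition. For standard facts about these representations see \cite{Jam78}.

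The only non-zero cohomology group of $\cM_{d+1}$ is $E=\sH^0(\cM_{d+1})$. It is a representation of $\Sym_{d+1}$, and we write $E(J)$ for the copy of $E$ labelled by a set $J$.

\begin{lemma}\label{lem:E}
We have $E=\C\eta\oplus E'$, where every constituent $[\mu]$ of $E'$ satisfies $\mu_1\le d-3$ and $\mu'_1\le d-2$.
\end{lemma}
\begin{proof}
The space $\cM_{d+1}/\Sym_{d-2}$ has Euler characteristic $\pm1$, so $E^{\Sym_{d-2}}=\C\eta$. This gives the first inequality. By Lemma \ref{lem:punct}(4), $E$ does not contain the sign character of $\Sym_{d-1}$. This gives the second.
\end{proof}

\begin{lemma}\label{lem:HL}
Let $Y$ be a stratum of some $X_I$, and let $i<\dim Y$. A class in $H^i(Y;L^{-1})$ which vanishes on all smaller strata in $Y$ is zero.
\end{lemma}
\begin{proof}
The monodromy around every component of $\overline Y\setminus Y$ is non-trivial, so $H^*(Y;L^{-1})$ is the intersection cohomology of the projective variety $\overline Y$ with coefficients in $L^{-1}$. It therefore satisfies the hard Lefschetz theorem \cite[6.2.10]{BBD82}. An ample class on $\overline Y$ is a combination of boundary divisors \cite{Kee92}, and so annihilates the given class.
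\end{proof}

Call a stratum \emph{split} if all $m_v\le1$. A split stratum $Y$ is a bundle over $\cM_{d+1}^m$, and the cohomology of its projective fibre is generated by boundary divisors. Hence $\sH^*(Y)=E^{\ot m}\ot H^*(\text{fibre})$. The strata $D_S\cap D_T$ of codimension two in $X$ are the junctions and the following split strata.
\begin{itemize}
\item[(a)] $S,T$ are disjoint of size $d$. The fibre is $\PP^1\times\PP^1$ blown up at $d+1$ points of the diagonal.
\item[(b)] $S\subset T$ have sizes $d$ and $2d$. The fibre is $\PP^1\times\PP^1$.
\item[(c)] $S,T$ have size $2d$ and $S\cup T=\Omega$. The fibre is $\PP^1\times\PP^1$.
\end{itemize}
All strata of higher codimension are split. By Lemma \ref{lem:HL}, $\sH^j$ therefore vanishes on every stratum of $X$ for $j<0$ and for $j=1$. The Leray spectral sequence of $\cM\subset X$ now gives an exact sequence $\mathcal Q\to\sH^2(\cM)\to\mathcal R$, where
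\[
\mathcal Q=\operatorname{Coker}\Big(\bigoplus_S\sH^0(D_S)\to\sH^2(X)\Big),\qquad
\mathcal R=\operatorname{Ker}\Big(\bigoplus_{\{S,T\}}\sH^0(D_S\cap D_T)\to\bigoplus_S\sH^2(D_S)\Big),
\]
and the arrows are the usual signed Gysin maps. The next two propositions are proved in \S\ref{sec:Q} and \S\ref{sec:R}.

\begin{proposition}\label{prop:Q}
Every constituent of $\mathcal Q$ is $[\nu]$ or $[\nu-2,2]$.
\end{proposition}

\begin{proposition}\label{prop:R}
The module $\mathcal R$ embeds in $[\nu-2,1,1]\oplus[\nu-3,2,1]\oplus[\nu-4,3,1]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We have $M_{3d}/\Sym_{3d-1}\simeq Z_{1,3d-1}$, and the cohomology of $M_{3d}$ is that of $\cM$ tensored with $H^*(S^1)$. So Lemma \ref{lem:punct}(3) shows that $\sH^2(\cM)^{\Sym_{\nu-2}}$ has dimension one. Hence $\sH^2(\cM)$ contains at most one copy of one of $[\nu]$, $[\nu-2,2]$ and $[\nu-2,1,1]$. The last of these is the largest, and so
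\[
\dim\sH^2(\cM)\le\binom{\nu-1}2+\frac{\nu(\nu-2)(\nu-4)}3+\frac{\nu(\nu-1)(\nu-3)(\nu-6)}8.
\]
The right side equals $\sum_{2\le i<j\le\nu-2}ij$, which is the second Betti number of $\cM$. It remains to show that $\kappa$ is onto over $\C$.

Using the faces of type (a), we see that the image of $\kappa$ contains the tori $T_B\times T_C$ for all disjoint $d$-sets $B,C\subset\Omega$. In homology $T_B=\sum_{\{a,b\}\subset B}T_{ab}$, and the incidence matrix of pairs against $d$-subsets of a set with at least $d+2$ elements has full rank. Applying this twice, we find that the image contains $T_{ab}\times T_{ce}$ for all distinct $a,b,c,e$. These tori span $H_2(\cM)$. Indeed, by \cite{Coh76} this group is spanned by tubes $T_{ab}\times\gamma$, where $\gamma$ is a loop in the moduli space in which $a$ and $b$ are merged. Placing the merged point at infinity shows that $\gamma$ is a combination of the $T_{ce}$.
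\end{proof}

\subsection{Moves and their eigenvalues}\label{sec:moves}
The intersection numbers of the resonant divisors are governed by the following operators. We use their spectra in the spirit of Garland's method \cite{Gar73}.

Let $|I|=d+b+1$ and let $E_2$ be a unitary representation of $\Sym_{b+1}$. Let $\cF(E_2)$ be the Hilbert space of functions which assign to each decomposition $I=A\sqcup\{j\}\sqcup B$, with $|A|=d$, a vector in $E(A\cup j)\ot E_2(B\cup j)$. An \emph{$A$-move} keeps the sets $A\cup j$ and $B$, and replaces $j$ by any $j'\in A\cup j$. It identifies the spaces of values by renaming $j$ as $j'$ in the second factor. Define $B$-moves symmetrically. Let $P_A$ and $P_B$ be the orthogonal projections given by averaging over $A$-moves and $B$-moves, and put
\[
\Lambda=(d+1)P_A+(b+1)P_B.
\]

\begin{lemma}\label{lem:spec}
\begin{enumerate}
\item $\im P_A\cap\im P_B$ consists of the constant functions with values in $\eta\ot E_2^{\Sym_{b+1}}$.
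\item If $b=2d$ and $E_2=\C$, then $\operatorname{Ker}(\Lambda-2)$ is isotypic of type $[3d-1,2]$.
\item Let $b=d$ and $E_2=E$. Let $f\in\im P_A+\im P_B$ be non-zero, symmetric in $A$ and $B$, and orthogonal to all functions of the form $\phi(j)\,\eta\ot\eta$. Then
\[
\langle\Lambda(2d+2-\Lambda)f,f\rangle>3d\,\|f\|^2.
\]
\item Let $b=d$, and consider the functions in $\im P_A$ with values in $\C\,\eta\ot\eta$. On their constituent $[2d+1-k,k]$, the operator $(d+1)^2P_AP_B$ acts by $(d+1-k)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\im P_A$ is induced from the representation $E\ot E_2$ of $\Sym_{d+1}\times\Sym_b$. Define an operator $\Theta$ on it by
\[
(d+1)(b+1)P_AP_B=d+1+\Theta.
\]
Embed $\im P_A$ isometrically in the module induced from $\Sym_{d+1}\times\Sym_1\times\Sym_{b-1}$, in which an element $i\in B$ is singled out. On the larger module let $J$ be the sum of the exchanges of $i$ with the elements of $A\cup j$, and let $\iota$ be the transposition of $i$ and $j$ acting on the factor $E_2$ alone. These self-adjoint operators commute. Expanding the two averages shows that $\langle\Theta u,u\rangle=b\langle J\iota u,u\rangle$.

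On the part coming from $[\mu]\subset E$, the operator $J$ is a Jucys--Murphy element, so its eigenvalues lie between $-\mu_1'$ and $\mu_1$. By Lemma \ref{lem:E}, the eigenvalues $\theta$ of $\Theta$ on the part coming from $E'$ satisfy
\begin{equation}\label{eq:theta}
\theta\le b(d-2),\qquad\text{and}\qquad\theta\le b(d-3)\ \text{ if $E_2$ is trivial.}
\end{equation}
Equality in the first bound forces $\iota u=-u$, and then $E_2$ contains the sign character. If both factors are trivial, then $\Theta$ is a sum of transpositions, and the content formula gives
\begin{equation}\label{eq:theta0}
\theta=(d+1)b-k(d+b+2-k)\quad\text{on }[d+b+1-k,k].
\end{equation}
This proves (4). On $\im P_A\cap\im P_B$ we have $\theta=(d+1)b$. This forces $[\mu]$ to be trivial, $\iota u=u$ and $k=0$, which proves (1).

Now decompose $\cF(E_2)$ into subspaces of dimension at most two which are stable under $P_A$ and $P_B$. We find that a non-zero eigenvalue $t$ of $\Lambda$ either equals $b+1$ or satisfies
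\[
t(d+b+2-t)=(d+1)b-\theta
\]
for an eigenvalue $\theta$ of $\Theta$. In (2), $t=2$ gives $\theta=2d(d-2)$. By \eqref{eq:theta} and \eqref{eq:theta0} this happens only when $[\mu]$ is trivial and $k=2$.

In (3), the representation $E$ does not contain the sign character. So $t(2d+2-t)>3d$ if the first factor is non-trivial, and by symmetry also if the second is. If both are trivial, the same inequality holds unless $k\le1$. The exceptional eigenspaces are spanned by the functions $\sum_{a\in A}x_a$ and $\sum_{a\in B}x_a$, for $x\in\C^I$. The symmetric functions in this span depend only on $j$, so $f$ is orthogonal to these eigenspaces.
\end{proof}

By Lemma \ref{lem:HL}, restriction to the junctions embeds $\sH^0(X_{2d+1})$ in the subspace $\im P_A\cap\im P_B$ of $\cF(E)$. Hence $\sH^0(X_{2d+1})=\C\eta$. For the divisors of $X$ it follows that
\begin{equation}\label{eq:div}
\textstyle\bigoplus_S\sH^0(D_S)=\im P_A\oplus\im P_B,\qquad\text{formed in $\cF(\C)$ with }b=2d.
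\end{equation}

We shall also use functions on decompositions $\Omega=A\sqcup B\sqcup C\sqcup\{j\}$ into three $d$-sets and a point, with values in $E(A\cup j)\ot E(B\cup j)\ot E(C\cup j)$. On these we have three projections $P_A,P_B,P_C$, defined as before, and an action of $\Sym_3$ which permutes $A,B,C$ together with the tensor factors. A family of classes in the groups $\sH^0(D_B\cap D_C)$ is the same thing as an element of $\im P_A$, and we write such a family as $g(A;B,C)$.

If a stratum $Y$ is fibred by rational curves, then a class in $\sH^2(Y)$ has a \emph{degree} on these curves, namely its fibre integral, which lies in $\sH^0(Y)$. Consider the Gysin image of a class $u$ on a divisor. Its degree is $u$ times the degree of the normal bundle if the divisor contains $Y$. The degree is $u$ if the divisor meets $Y$ in a section, and it is $0$ if the divisor misses the general curve. The normal bundle of $D_S$ has degree $2-|\Omega\setminus S|$ on the fibres of $D_S$.

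\subsection{Proof of Proposition \ref{prop:Q}}\label{sec:Q}
Let $\xi\in\sH^2(X)$ have no component of type $[\nu]$ or $[\nu-2,2]$. We must show that $\xi$ is a Gysin image. In terms of \eqref{eq:div}, the Gysin image of $(u,v)$ has degrees
\[
\big((1-d)u+(d+1)P_Av,\ (1-2d)v+(2d+1)P_Bu\big)
\]
on the fibres of the divisors. The map $(u,v)\mapsto u-v$ embeds the kernel of this operator in $\operatorname{Ker}(\Lambda-2)$. By Lemma \ref{lem:spec}(2) we may therefore subtract a Gysin image, and assume that \emph{$\xi$ has degree zero on the fibres of every $D_S$}. We claim that then $\xi=0$.

Consider a stratum $D_B\cap D_C$ of type (a). Its fibre is blown up at one point for each $j\notin B\cup C$, and the exceptional curves form the stratum $D_A\cap D_B\cap D_C$. Let $f(A,B,C,j)$ be the degree of $\xi$ on these curves; it is symmetric in $A,B,C$. Let $g(A;B,C)$ be the degree of $\xi$ on the ruling along which $C$ slides. The proper transform of the diagonal is a fibre of $D_{B\cup C}$, so
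\begin{equation}\label{eq:g1}
g(A;B,C)+g(A;C,B)=(d+1)P_Af.
\end{equation}
The fibre of $D_C$ over the junction $(A,j,B)$ has three components, on which $\xi$ has degrees $g(A;B,C)-f$, $f$ and $g(B;A,C)-f$. Hence
\begin{equation}\label{eq:g2}
g(A;B,C)+g(B;A,C)=f.
\end{equation}
Summing each of these equations over the cyclic permutations of $A,B,C$ gives
\begin{equation}\label{eq:eig}
(d+1)(P_A+P_B+P_C)f=3f.
\end{equation}

The functions which have values in $\eta\ot\eta\ot E$ and depend only on $(C,j)$ form a copy of $\cF(\C)$ with $b=2d$. The self-adjoint operator in \eqref{eq:eig} preserves this subspace and acts on it as $\Lambda+1$. By Lemma \ref{lem:spec}(2) and our assumption on $\xi$, the function $f$ is orthogonal to this subspace. Further, $f\in\im P_A+\im P_B$ by \eqref{eq:g2}. So if $f\ne0$, Lemma \ref{lem:spec}(3), applied for each fixed $C$, shows that the operator $\Lambda_0=(d+1)(P_A+P_B)$ satisfies
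\[
\langle\Lambda_0(2d+2-\Lambda_0)f,f\rangle>3d\,\|f\|^2.
\]
On the other hand, \eqref{eq:eig} and the symmetry of $f$ give $\Lambda_0f=3f-(d+1)P_Cf$ and $(d+1)\|P_Cf\|^2=\|f\|^2$. Thus $\langle\Lambda_0f,f\rangle=2\|f\|^2$ and $\|\Lambda_0f\|^2=(d+4)\|f\|^2$, and the left side is exactly $3d\|f\|^2$. We conclude that $f=0$.

By \eqref{eq:g2}, $g$ is now antisymmetric in $A,B$ and lies in $\im P_A\cap\im P_B$. By Lemma \ref{lem:spec}(1) it is also symmetric in $A,B$, so $g=0$. Thus $\xi$ vanishes on the strata of type (a). Each ruling of a stratum of type (b) or (c) either consists of fibres of a divisor, or has members lying in a stratum of type (a). So $\xi$ vanishes on these strata too.

The restrictions of $\xi$ to the junctions form an element of $\cF(E_2)$, with $E_2=\sH^2(X_{2d+1})$. By Keel's relations \cite{Kee92}, the difference of two junctions in a divisor $D_S$ is linearly equivalent to a combination of split strata. Multiplying by $\xi$ and integrating along the fibres of $D_S$, we see that our element is invariant under all moves. By Lemma \ref{lem:spec}(1) it is $\Sym_\Omega$-invariant, and hence zero. So $\xi$ vanishes on all strata of codimension two. Its degree $3d-4$ is less than $\dim D_S$, and two applications of Lemma \ref{lem:HL} give $\xi=0$. \qed

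\subsection{Proof of Proposition \ref{prop:R}}\label{sec:R}
An element of $\mathcal R$ is a family $r(S,T)=-r(T,S)\in\sH^0(D_S\cap D_T)$ such that, for each $S$, the Gysin images of the $r(S,T)$ in $\sH^2(D_S)$ have sum zero. Put
\[
\alpha(A;B,C)=r(C,B),\qquad\beta(A;B,C)=r(C,B\cup C),\qquad\gamma(C,j)=r(C,A\cup B).
\]
Then $\alpha$ is antisymmetric in $B,C$, and $\gamma(C,j)$ lies in $E(C\cup j)$, which we identify with $\eta\ot\eta\ot E$. Taking degrees on the fibres of the divisors shows that $\gamma$, as an element of $\cF(\C)$, is annihilated by both projections.

Let $s$ exchange $A$ and $B$. We use two further families of curves in $D_C\cap D_{B\cup C}$. In the first, $C$ slides on the component carrying $B$. In the second, $C$ is held at a point of $B$, while $B\cup C$ slides on the component carrying $A\cup j$. Their degrees give
\[
\alpha-\beta+\sum_{i\in B}\gamma(C,i)=0,\qquad(1-d)\beta+(d+1)P_As\alpha=0.
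\]
Eliminating $\beta$, we obtain
\begin{equation}\label{eq:res}
(d+1)P_As\alpha-(d-1)\alpha=(d-1)\sum_{i\in B}\gamma(C,i).
\end{equation}

\emph{Step 1: $r$ is determined by $\gamma$.} Suppose that $\gamma=0$. Then $\langle s\alpha,\alpha\rangle=\frac{d-1}{d+1}\|\alpha\|^2$. The sum of the three transpositions in $\Sym_3$ acts on a non-trivial irreducible representation by $0$ or $-3$. As $\alpha$ is antisymmetric in $B,C$, this gives $2\langle s\alpha,\alpha\rangle\le\|\alpha\|^2$. Hence $\alpha=\beta=0$, and only the strata of type (c) remain. Those contained in a given $D_S$ are pairwise disjoint, and the normal bundle of $D_S\cap D_T$ in $D_S$ has degree $1-d$ on the fibres of $D_T$. So $r=0$.

\emph{Step 2: $\gamma$ has values in $\C\eta$.} Let $f$ and $h$ be the components of $\alpha$ and $s\alpha$ with values in $E'\ot\eta\ot\eta$. Equation \eqref{eq:res} and its image under $s$ give
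\[
(d+1)P_Ah=(d-1)f,\qquad(d+1)P_Bf=(d-1)h.
\]
Hence $\Theta f=d(d-3)f$, where $\Theta$ is now the sum of the exchanges between $A\cup j$ and $B$. By antisymmetry the same holds with $C$ in place of $B$. So the sum of the exchanges between $A\cup j$ and $B\cup C$ acts on $f$ by $2d(d-3)$.

Again by antisymmetry, $f$ lies in a sum of modules $\Ind([\mu]\ot[\rho])$ with $[\mu]\subset E'$, $\rho=(2d-k,k)$ and $k\ge1$. On a constituent $[\lambda]$ of such a module our operator acts by $c(\lambda)-c(\mu)-c(\rho)$, where $c$ denotes the sum of the contents. Since $\mu+\rho$ dominates $\lambda$, this is at most $\mu_1(2d-k)+\mu_2k$. But $\mu_1\le d-3$ and $\mu_2\le(d+1)/2<d-3$, because $d\ge9$. So the eigenvalue is less than $2d(d-3)$, and $f=h=0$.

The vanishing of $h$ means that $\alpha$ has no component in $\eta\ot E'\ot\eta$, and hence none in $\eta\ot\eta\ot E'$. The sums on the right of \eqref{eq:res} determine $\gamma$, so $\gamma$ has no component in $E'$.

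\emph{Step 3: the constituents of $\gamma$.} Write $M^\lambda$ for the Young permutation modules. By Step 2, $\gamma$ lies in the kernel of the summation map $M^{(2d,d,1)}\to M^{(2d+1,d)}\oplus M^{(2d,d+1)}$. The cokernel of this map has dimension one by Lemma \ref{lem:spec}(1), so by Young's rule the kernel is $\bigoplus_{i=1}^d[\nu-1-i,i,1]$. It remains to exclude the constituents with $\lambda_1\le\nu-5$. Such a constituent is not annihilated by $\Pi=\prod_{i=1}^5(1-\tau_i)$, where the $\tau_i$ are disjoint transpositions. By \eqref{eq:res} it therefore suffices to show that every such $\Pi$ annihilates the component $\alpha_0$ of $\alpha$ with values in $\C\eta^{\ot3}$.

By \eqref{eq:res} and Lemma \ref{lem:spec}(4), for fixed $C$ the function $\alpha_0$ involves only the types $[2d+1-k,k]$ with $k\le2$. That is, it is a polynomial of degree at most two in the indicator function of $B$. The same is true with $B$ and $C$ interchanged. Evaluate $\Pi\alpha_0$ at a decomposition $(A\cup j,B,C)$. If $\tau_i$ exchanges a point of $B$ with a point of $C$, choose an unused point of $A\cup j$, and carry out this exchange as a sequence of three exchanges involving $A\cup j$. This expresses the value as a sum of fivefold differences on disjoint sets of points, each difference coming from an exchange of $A\cup j$ with $B$ or with $C$. Three of the five are of the same kind, so every term vanishes. \qed

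\section{Lifting to ordered configurations}\label{sec:lift}

We return to coefficients in $R$. Our aim in this section is the following statement.

\begin{theorem}\label{thm:lift}
Let $c\in\sH_0(M_d/\Sym_{d-3})$ satisfy $\kappa(c)=0$. Then the class of $z^2c$ in $\sH_2(U_{3d}/\Sym_{3d-3})$ is the image of a torsion element of $\sH_2(U_{3d})$.
\end{theorem}

\subsection{The fibre of $\kappa$}
Configuration spaces, moduli spaces and their faces are aspherical. On each of them we may regard $\eta$ as a morphism $L'\to R$ in the derived category of modules over the fundamental group, where $L'$ is $L$ shifted by $m(d-2)$. Complete it to a triangle $\cK\to L'\to R$, and put $K_j(Y)=H_j(Y;\cK)$. There is an exact sequence
\begin{equation}\label{eq:les}
\cdots\to K_j(Y)\to\sH_j(Y)\xrightarrow{\ \kappa\ }H_j(Y;R)\to K_{j-1}(Y)\to\cdots.
\end{equation}
If a finite group $G$ acts freely on $Y$ and the homology of $Y$ vanishes below degree $j$, then the homology of $Y/G$ in degree $j$ is the module of coinvariants. Together with Lemma \ref{lem:bdry}, this shows that $\kappa$ is onto in degree $0$, so $K_j=0$ for $j<0$ on all our spaces.

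It follows that $\Hom(\cK,R[-1])=0$. Hence the triangle is unique up to unique isomorphism, and $\Sym_I$ acts on $K_*(\cM_I)$. For the same reason, on the faces $\partial_A$, $\partial_B$ and $\partial_{A,B}$ belonging to a junction, the morphism $L'\boxtimes\cK\to L'\boxtimes L'=L'$ has a unique lift $L'\boxtimes\cK\to\cK$. In particular these lifts agree on $\partial_{A,B}$ and are compatible with relabelling.

\subsection{The sliding lemma}
Let $I=A\sqcup\{j\}\sqcup B$ be a junction with $|A|=d$, and let $u\in\sH_0(\cM_{A\cup j})$. Let $w$ belong either to $\sH_0(\cM_{B\cup j})$ or to $K_1(\cM_{B\cup j})$, and in the second case assume that $K_0(\cM_{B\cup j})=0$. We have $\partial_{A,B}\simeq\cM_{A\cup j}\times\cM_{B\cup j}\times(S^1)^2$. The product of $u$, $w$ and a point defines a class $u\circ w$ in $\sH_0(\cM_I)$ or $K_1(\cM_I)$ respectively.

\begin{lemma}\label{lem:slide}
The class $u\circ w$ is fixed by the alternating group $\Alt_I$.
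\end{lemma}
\begin{proof}
Call a homology class \emph{flat} if its cap product with every class in $H^1(-;\Z)$ is zero. The classes $u$ and $w$ are flat for reasons of degree. Hence so are the images of $u\times w$ in $\partial_A$ and $\partial_B$, taken with coefficients $L'\boxtimes L'$ or $L'\boxtimes\cK$. By \eqref{eq:LH}, a flat class on either face is determined by its projection to the product of the two moduli spaces. Therefore $u\circ w$ is unchanged by the moves of \S\ref{sec:moves}, which replace a junction by another one in the same face.

We now argue as for a sliding block puzzle (cf.\ \cite{Wil74}). Let $a\in A$ and $b\in B$, and move the junction successively to the labels $a,b,j,a$. These four moves rename $j$ as $a$ in $w$, then $a$ as $b$ in $u$, then $b$ as $j$ in $w$, and finally $j$ as $a$ in $u$. Their composite is the relabelling by the $3$-cycle $(j\,a\,b)$, which therefore fixes $u\circ w$. These $3$-cycles generate $\Alt_I$.
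\end{proof}

The group ring $R[\Z/2]$ is local. So Nakayama's lemma gives the following principle, which we use twice.
\begin{equation}\label{eq:nak}
\parbox{0.85\textwidth}{A finitely generated $R\,\Sym_n$-module on which $\Alt_n$ acts trivially, and whose coinvariants vanish, is zero.}
\end{equation}

\begin{proposition}\label{prop:2d}
For $n=2d$ we have $K_0(M_n)=0$, and the $\Sym_n$-coinvariants of $K_1(M_n)$ vanish.
\end{proposition}
\begin{proof}
For the braid group $\Br_n$, the map $\kappa$ is bijective in degrees $0$ and $1$, by Lemma \ref{lem:kz}. It is onto in degree $2$, since $H_2(\Br_n;\Z)$ is generated by the torus of two commuting standard generators \cite{Coh76}, and this is a unit multiple of $\kappa(z^2)$. So $K_0(\Br_n)=K_1(\Br_n)=0$, and it is enough to prove the first assertion.

The kernel of $\kappa$ on $\sH_0(M_n)=\sH_0(U_n)$ is a quotient of $K_0(M_n)$, so it has no coinvariants. By Lemmas \ref{lem:bdry}(2) and \ref{lem:slide} it is fixed by $\Alt_n$, so it is zero by \eqref{eq:nak}. Thus $\kappa$ is bijective in degree $0$ for $M_n$ and its quotients, and $K_0(M_n)$ is a quotient of $H_1(M_n;R)$.

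Suppose that $K_0(M_n)$ has a simple quotient. This quotient is generated by the image of $T_{12}$, so it has non-zero $\Sym_{n-2}$-invariants. Simple modules of symmetric groups are self-dual, so it also has non-zero $\Sym_{n-2}$-coinvariants. Hence $K_0(Y)\ne0$ for $Y=M_n/\Sym_{n-2}$, and $\kappa$ is not onto $H_1(Y;R)$.

Now $H_1(Y;R)$ is generated by classes $\sigma_J$, for $J\subseteq\{1,2\}$. Here $\sigma_\emptyset$ exchanges two unmarked points, and otherwise $\sigma_J$ is the full twist on a pair of points whose marked members form the set $J$. Transfer $z$ to the space of $d$ points in which the points of $J$ are marked. Juxtapose the result with a lift of $y$ carrying the remaining marked points. By Lemma \ref{lem:kz}, $\kappa$ sends this class to a unit multiple of $\sigma_J$ plus a combination of the $\sigma_{J'}$ with $J'\subsetneq J$. So $\kappa$ is onto, a contradiction.
\end{proof}

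\subsection{Proof of Theorem \ref{thm:lift}}
Since $\kappa(zc)=0$, the class $zc$ comes from $K_1(M_{2d}/\Sym_{2d-3})$. By Proposition \ref{prop:2d} it comes from a class $w\in K_1(M_{2d})=K_1(U_{2d})$.

Take the junction with $j=\infty$, and fix $u\in\sH_0(M_d)=\sH_0(U_d)$. The map $w'\mapsto u\circ w'$ from $K_1(M_{2d})$ to $K_1(U_{3d})$ is $\Sym_{2d}$-equivariant. Its image has no coinvariants by Proposition \ref{prop:2d}, and is fixed by $\Alt_{2d}$ by Lemma \ref{lem:slide}. By \eqref{eq:nak},
\begin{equation}\label{eq:zero}
u\circ w=0\quad\text{for all }u\in\sH_0(M_d).
\end{equation}

The chain complex of $(M_d;L')$ is equivalent to a complex $\mathcal P$ of projective $R\,\Sym_d$-modules in non-negative degrees. Juxtaposition with $w$ gives a $\Sym_d$-equivariant chain map $\Phi$, of degree one, from $\mathcal P$ to the chain complex of $(U_{3d};\cK)$. The class $z$ is represented by a chain $p\in\mathcal P_1$ which becomes a cycle in the coinvariants, so that
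\[
\partial p=\sum_i(g_i-1)u_i,\qquad g_i\in\Sym_d,\quad u_i\in\mathcal P_0.
\]
Each $u_i$ is a cycle, so by \eqref{eq:zero} there are chains $b_i$ with $\partial b_i=\Phi(u_i)$. Then
\[
\Phi(p)-\sum_i(g_i-1)b_i
\]
is a cycle, and defines an element of $K_2(U_{3d})$. The second term disappears on passing to the quotient by $\Sym_{3d-3}\supset\Sym_d$, so this element maps to $z^2c$. By \eqref{eq:les} its image in $\sH_2(U_{3d})$ lies in the kernel of $\kappa$, and is torsion by Theorem \ref{thm:comp}. \qed

\section{Torsion for local systems and Milnor fibres}\label{sec:main}

Theorem A will be deduced from the following result, which needs no hypothesis on the parity of $\binom n2$.

\begin{theorem}\label{thm:L}
Let $n\ge3d$ and $n\equiv0,1\pmod d$. Then $H_{n-4}(U_n;L)$ contains $d-3$ torsion elements which are linearly independent modulo $2$.
\end{theorem}

\subsection{Detection}
Mark $k\ge3$ of the $n$ points. The map $U_n/\Sym_{n-k}\to U_k$ is a fibration with fibre $Z_{k,n-k}$, and its base has the homotopy type of a complex of dimension $k-2$. Let $\cH_{k,n}$ be the local system on $U_k$ formed by the groups $H_*(Z_{k,n-k};L_\F)$. We have an edge homomorphism
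\[
\varepsilon:H_*(U_n/\Sym_{n-k};L_\F)\longrightarrow H_{k-2}(U_k;\cH_{k,n}).
\]
We say that a family of classes in $H_*(U_n;L)$ is \emph{$k$-detected} if its images under reduction, projection and $\varepsilon$ are linearly independent. Such a family is linearly independent modulo $2$. Note that the top homology functor $H_{k-2}(U_k;-)$ is left exact.

\begin{lemma}\label{lem:start}
There is a $3$-detected family of $d-3$ torsion classes in $H_{3d-4}(U_{3d};L)$.
\end{lemma}
\begin{proof}
The homology of $U_d/\Sym_{d-3}$ is concentrated in the top degree. Hence $\sH_0(M_d/\Sym_{d-3})=\sH_0(U_d/\Sym_{d-3})$ is free, and its rank is the absolute value $d-2$ of the Euler characteristic. The kernel of $\kappa$ is a direct summand, with a basis $c_1,\dots,c_{d-3}$ say. The classes $\varepsilon(c_i)$ are linearly independent, since $Z_{3,d-3}$ has no homology above degree $d-3$.

Adjoining two clusters of $d$ unmarked points, far to the left of a configuration, is a map of fibrations over $U_3$. By Lemma \ref{lem:punct}(1) and left exactness, the classes $\varepsilon(z^2c_i)$ are linearly independent. Now apply Theorem \ref{thm:lift}.
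\end{proof}

\begin{lemma}\label{lem:step}
Let $d\mid n$. There is a homomorphism $H_i(U_n;L)\to H_{i+d}(U_{n+d};L)$ which takes $k$-detected families to $(k+2)$-detected families.
\end{lemma}
\begin{proof}
Let a small cluster of $d$ new points travel along a large circle surrounding the given configuration. As $M_d\simeq S^1\times U_d$, this defines a map
\[
U_n\times S^1\times S^1\times U_d\longrightarrow U_{n+d},
\]
under which $L$ pulls back to $L\boxtimes R\boxtimes R\boxtimes L$. The class $\psi$ of Lemma \ref{lem:punct}(2) lies in $\sH_0(U_d/\Sym_{d-2})$, so it lifts to $\tilde\psi\in\sH_0(U_d)$. We send $u$ to the image of $u\times[S^1]\times[S^1]\times\tilde\psi$.

Mark the two new points which are the punctures for $\psi$. On the fibres over the spaces of marked points, our map is juxtaposition with $\psi$, which embeds $\cH_{k,n}$ in $\cH_{k+2,n+d}$. Let $G$ and $G'$ be the fundamental groups of the fibres of $U_{k+1}\to U_k$ and $U_{k+2}\to U_{k+1}$. They are free, and
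\[
H_k(U_{k+2};\cH_{k+2,n+d})=H_{k-2}\big(U_k;H_1(G;H_1(G';\cH_{k+2,n+d}))\big).
\]
The two circles give members of free bases of $G$ and $G'$. The inclusion of a free factor in a free group is injective on $H_1$, with any coefficients, and all three functors on the right are left exact. So the induced map from $H_{k-2}(U_k;\cH_{k,n})$ to this group is injective. The lemma follows from the naturality of $\varepsilon$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm:L}]
For $n=md$, combine Lemmas \ref{lem:start} and \ref{lem:step}. For $n=md+1$, forgetting the point at infinity gives a fibration $U_n\to\cM_n\cong U_{n-1}$, and $L$ is pulled back from the base. By \eqref{eq:LH}, $H_{n-5}(U_{n-1};L)$ is a direct summand of $H_{n-4}(U_n;L)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The prime power $d$ is odd and divides $n$ or $n-1$. By Theorem \ref{thm:L} and \eqref{eq:summand}, the $R$-module $H_{n-4}(F_n;\Z)\ot R$ has at least $(d-3)\varphi(d)$ non-zero cyclic torsion summands. Each cyclic summand $\Z/2^a$ of $H_{n-4}(F_n;\Z)$ contributes exactly one such summand, and the free and odd order summands contribute none.
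\end{proof}

\section{Complements on the range of the theorem}

\begin{corollary}\label{cor:most}
Let $n>211$. If $\binom n2$ is odd and is not a product of two primes, then $H_{n-4}(F_n;\Z)$ has $2$-torsion. In particular this holds for all $n\equiv2,3\pmod4$ outside a set of density zero.
\end{corollary}
\begin{proof}
Write $\binom n2=ab$, where $\{a,2b\}=\{n,n-1\}$. One of $a,b$, say $e$, is composite, and it is odd and greater than $105$. As $e$ does not divide $105$, it has a prime power divisor which is at least $9$. Let $d$ be the least one. If $d=e$, then $e$ is $9$, $25$ or $49$, which is impossible. So $d\le e/3\le n/3$, and Theorem A applies.
\end{proof}

\begin{corollary}
For $n$ as in Theorem A, $F_n$ is not homotopy equivalent to a minimal CW complex, that is, one in which the number of cells of each dimension is the corresponding Betti number.
\end{corollary}
\begin{proof}
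The boundary maps of such a complex vanish, so its homology is free.
\end{proof}

\begin{remark}
The first case of Theorem A is $(\Z/2)^{36}\subseteq H_{23}(F_{27};\Z)$, which lies far beyond the existing tables. We do not know whether $27$ is the least $n$ for which torsion occurs. The bound $d\ge9$ is needed in Step 2 of \S\ref{sec:R}.
\end{remark}

\begin{remark}
Two questions are left open. When $\binom n2$ is even, Theorem \ref{thm:L} still gives torsion for the local system, but \eqref{eq:summand} is not available and we obtain no conclusion about $F_n$. We also prove nothing about odd torsion. For an odd prime $p$, the class $y_{pd}$ of \cite{Cal06} is a natural substitute for $z^2$. To use it one would need analogues of Theorems \ref{thm:comp} and \ref{thm:lift} for $(p+1)d$ points.
\end{remark}

\end{document}
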